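\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bs}{{\mathbf s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
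\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Strong Resolutions of Orbit Closures in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a linear algebraic group acting on a variety $X$ over an algebraically closed field of any characteristic. Call an orbit conical if its stabilizer is smooth and contains a one parameter subgroup which acts with nonnegative weights on the stabilizer and with negative weights on the normal space. We show that if the singular orbits of $X$ are conical, then $X$ has an equivariant projective resolution which is an isomorphism over the smooth locus, and in which the singular locus is replaced by a simple normal crossing divisor. This solves the strong resolution problem for orbit closures of Dynkin quivers in all characteristics, for orbit closures of all representation-finite algebras and of symmetric subgroups on flag varieties in characteristic not $2$, for nilpotent orbit closures in ordinary and graded reductive Lie algebras under the standard hypotheses, and for splitting loci of vector bundles on $\PP^1$. The proof constructs a smooth orbifold model with one boundary divisor for each orbit that is blown up. A set of these divisors meets exactly when the corresponding orbits form a chain.
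\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $X$ be a variety over $k$, not necessarily irreducible. A {\em strong resolution} of $X$ is a projective birational morphism $\pi:Y\to X$ such that $Y$ is smooth, $\pi$ is an isomorphism over the smooth locus of $X$, and $\pi^{-1}(\Sing X)$ is the support of a simple normal crossing divisor. Strong resolutions exist if $p=0$ \cite{hi}, and it is an old problem to construct them when $p>0$. Resolution theorems in every characteristic are known in dimension at most three \cite{cp} and for some special classes. Among these are toric and binomial varieties \cite{bm}, tame quotient singularities \cite{be,br} and the almost homogeneous singularities of \cite{wl}; see also \cite{mn} for torus actions. General varieties are the subject of the recent preprints \cite{js}, where a bound on $p$ in terms of the dimension enters, and \cite{ti}. We will not use either of them.

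In this paper we consider orbit closures which occur in representation theory. Many of them have well known desingularizations, for instance the Jacobson--Morozov resolutions of nilpotent orbit closures, those of \cite{re,cs} for quivers and algebras, those of \cite{bev} for certain orbits of symmetric subgroups, and those of \cite{li} for splitting loci. These are in general not strong resolutions. For determinantal varieties, a strong resolution is obtained by blowing up the singular orbits in order of increasing dimension. That method relies on the transversal slices being homogeneous cones, which already fails for the simple surface singularities along the subregular nilpotent orbit. The slices are, however, weighted homogeneous, and we will show that this suffices as long as the weights are compatible with the stabilizers.

Let $H$ be a smooth affine algebraic group. By an {\em $H$-variety} we mean a locally closed $H$-stable subvariety of the projective space of a finite dimensional $H$-module. This includes all affine varieties with an $H$-action. For $x\in X$, let $H_x$ be the scheme theoretic stabilizer, let $T_x(X)$ be the Zariski tangent space, and put $N_x=T_x(X)/T_x(Hx)$.

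\begin{definition}\label{CON}
A point $x$ of an $H$-variety $X$ is {\em conical} if $H_x$ is smooth and there is a one parameter subgroup $\lambda:\Gm\to H_x$ such that
\begin{itemize}
\item[$(i)$] $\lim_{t\to 0}\lambda(t)h\lambda(t)^{-1}$ exists for every $h\in H_x(k)$, and
\item[$(ii)$] all weights of $\lambda$ on $N_x$ are negative.
\end{itemize}
\end{definition}

This is a property of the orbit $Hx$, and it is inherited by every $H$-stable subvariety containing $x$. It can therefore be checked in a convenient ambient space, without knowing the equations of $X$ or whether $X$ is normal. Our main result is the following.

\begin{theorem}\label{MAIN}
Let $X$ be an $H$-variety and $Z\subset X$ a closed $H$-stable subset. Assume that $U=X\setminus Z$ is smooth and dense and that every point of $Z$ is conical. Then there are a smooth variety $Y$ with an $H$-action and a projective equivariant morphism $\pi:Y\to X$ with the following properties.
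\begin{itemize}
\item[$(1)$] $\pi$ is an isomorphism over $U$.
\item[$(2)$] $\pi^{-1}(Z)$ is the support of a simple normal crossing divisor $D$.
\item[$(3)$] If $X'\subset X$ is a closed $H$-stable subvariety such that $X'\cap U$ is smooth, then the closure of $\pi^{-1}(X'\cap U)$ is smooth and has normal crossings with $D$.
\end{itemize}
\end{theorem}

To state the applications, we recall two terms. A finite dimensional algebra with finitely many indecomposable modules is {\em standard} if its category of indecomposables is equivalent to the mesh category of its Auslander--Reiten quiver. Path algebras of Dynkin quivers are standard for all $p$ \cite[\S 2.4]{ri}, and every representation-finite algebra is standard if $p\ne 2$ \cite{bgrs,bg}. A connected reductive group $G$ satisfies the {\em standard hypotheses} if its derived group is simply connected, $p$ is zero or good, and $\fg=\Lie G$ has a nondegenerate invariant bilinear form \cite[\S 2.9]{ja}. Examples are $GL_n$ for all $p$, and the simply connected simple groups not of type $A$ for all good $p$.

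\begin{theorem}\label{FAM}
The following points are conical.
\begin{itemize}
\item[(a)] All points of the variety $M$ of $A$-module structures on $k^d$, where $A$ is a standard representation-finite algebra. Here $H=GL_d\times\Gm$, for an action which has the same orbits as $GL_d$.
\item[(b)] All nilpotent points of $M=\fg_1$. Here $G$ satisfies the standard hypotheses, $\fg=\bigoplus_{i\in\mathbb Z/m}\fg_i$ is the grading given by an automorphism $\theta$ of $G$ whose order $m\ge 1$ is invertible in $k$, and $H=G_0\times\Gm$ with $G_0=(G^\theta)^\circ$. The nilpotent orbits of $H$ and $G_0$ coincide.
\item[(c)] All points of a flag variety $M=G/P$. Here $p\neq 2$, $\theta$ is an involution of a connected reductive group $G$, and $H$ is an open subgroup of $G^\theta$.
\item[(d)] All points of the variety $M$ of locally free quotients $\cO_{\PP^1}^N\to\cF$ of a given rank which induce an isomorphism $k^N\cong H^0(\cF)$. Here $H=GL_N$, and the orbits are the loci where $\cF$ has a fixed splitting type.
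\end{itemize}
\end{theorem}

Theorems \ref{MAIN} and \ref{FAM} are proved in \S\ref{PROOFS}. The case $m=1$ of (b) is the ordinary nilpotent cone. Applying Theorem \ref{MAIN} with $Z=\Sing X'$, first to $X=X'$ and then to $X=M$, we obtain

\begin{corollary}\label{COR}
Let $M$ be as in Theorem \ref{FAM}, and let $X'\subset M$ be a closed union of orbits, nilpotent in case {\rm (b)}. Then $X'$ has an $H$-equivariant strong resolution. If $M$ is smooth, then $X'\subset M$ also has an equivariant embedded resolution which is an isomorphism outside $\Sing X'$.
\end{corollary}

Note that $M$ is smooth in (b), (c) and (d), and also in (a) for Dynkin quivers.

The resolution is built in two steps. The second is an application of Bergh's destackification theorem. The first is explicit, and it gives information even when $p=0$. We will see that $Z$ is automatically a finite union of orbits. For distinct orbits, write $O<O'$ if $O\subset\overline{O'}$.

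\begin{theorem}\label{ORB}
Let $X$, $Z$ and $U$ be as in Theorem \ref{MAIN}, and let $O_1,\dots,O_r$ be the orbits in $Z$. Then a sequence of $r$ equivariant weighted blow-ups produces a smooth stack $\cW=[W/\Gm^r]\to X$ with finite inertia, whose coarse space is projective over $X$, and for which the following hold.
\begin{itemize}
\item[$(1)$] $\cW\to X$ is an isomorphism over $U$. The preimage of $Z$ is a union of smooth divisors $\cE_1,\dots,\cE_r$ with normal crossings, and $\cE_j$ maps onto $\overline{O_j}$.
\item[$(2)$] $\bigcap_{j\in J}\cE_j$ is nonempty if and only if the orbits $O_j$, $j\in J$, form a chain.
\item[$(3)$] If $X'$ is as in Theorem \ref{MAIN}$(3)$, then the closure of $X'\cap U$ in $\cW$ is smooth and transversal to all these intersections.
\end{itemize}
\end{theorem}

The proof is given in \S\ref{MODEL}. Let us describe the idea. Condition $(ii)$ gives a graded slice $S$ to a closed orbit $O$. Condition $(i)$ implies that the degree filtration of $k[S]$ comes from an $H$-stable filtration of $\cO_X$. The weighted blow-up of this filtration is smoothly equivalent to $(X\setminus O)\times\A^1$. What makes induction possible is that the equivalence respects {\em every} $H$-stable ideal on $X\setminus O$. In particular it respects the filtration attached to the next orbit, which therefore extends across the exceptional divisor without degenerating. Thus the one parameter subgroups of different orbits need not be related in any way.

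\begin{remark}
We do not assert that $\pi$ is a composition of blow-ups with smooth centers, or that it principalizes the ideal of $Z$. Nilpotent orbits in bad characteristic are not covered. As Example \ref{INSEP} shows, the construction can fail if a stabilizer is not smooth.
\end{remark}

Finally, let us indicate the closest earlier work. Blowing up a stratification with homogeneous conical slices is the method of MacPherson and Procesi \cite{mp}; see \cite{kr} for varieties of complexes. Knutson \cite{kn} used stable maps to construct orbifold resolutions of Richardson varieties whose boundary is described by chains, as in Theorem \ref{ORB}$(2)$. Resolution by weighted blow-ups followed by destackification is the strategy of \cite{atw} for $p=0$. We use these blow-ups in the form given by W{\l}odarczyk \cite{wl}, who also applied them for $p>0$ under conditions on weighted tangent cones. Contracting slices are classical, and the one parameter subgroups in (b) and (c) are modelled on those of \cite{sl} and \cite{ms}. The sign conditions in Definition \ref{CON} are those satisfied by a $\Theta$-stratum \cite{hl} consisting of one orbit.

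\section{Preliminaries}\label{PRELIM}

Varieties are reduced, separated and of finite type over $k$, and points are $k$-points. If $f$ is a morphism and $\fa$ is an ideal sheaf on its target, then $f^*\fa$ denotes the ideal it generates on the source. A function $g$ is an eigenfunction of weight $\chi$ for a torus if $g(tw)=\chi(t)g(w)$.

A {\em filtration} on a variety $W$ is a decreasing sequence of ideal sheaves $\cI=(\cI_n)_{n\in\mathbb Z}$ such that $\cI_n=\cO_W$ for $n\le 0$ and
$$\cR=\bigoplus_{n\in\mathbb Z}\cI_ns^{-n}\subset\cO_W[s,s^{-1}]$$
is a finitely generated $\cO_W$-algebra. Following \cite{wl}, let $B(W,\cI)$ be the complement in $\Spec_W\cR$ of the common zeros of the $\cI_ns^{-n}$ with $n>0$. It is a variety with a $\Gm$-action for which $s$ has weight one. The function $s$ is not a zero divisor, and
$$\{s\ne0\}=(W\setminus V(\cI_1))\times\Gm .$$
The construction commutes with flat base change, and a group action preserving $\cI$ lifts to $B(W,\cI)$. The stack $[B(W,\cI)/\Gm]$ is the {\em weighted blow-up} of $\cI$. For $\cI_n=\fa^n$ it is the ordinary blow-up of $\fa$. If $\fa$ is invertible and $\cI_n=\fa^{\lceil n/d\rceil}$, it is the $d$-th root stack of the divisor $V(\fa)$.

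\begin{example}\label{CONE}
Let $S=\Spec R$, where $R=\bigoplus_{d\ge0}R_d$ and $R_0=k$. Let $x$ be the vertex, and let $(s,y)\mapsto s\cdot y$ be the action of $\A^1$ on $S$ given by the grading. For $\cI_n=R_{\ge n}$, sending $f\in R_d$ to $fs^{-d}$ defines an isomorphism $R[s]\cong\cR$. Hence
$$B(S,\cI)=\A^1\times(S\setminus\{x\}),$$
and the morphism to $S$ is $(s,y)\mapsto s\cdot y$.
\end{example}

If a torus $\TT$ acts on $W$, a {\em quotient} is an affine invariant morphism $\varpi:W\to\overline W$ such that $\cO_{\overline W}=(\varpi_*\cO_W)^\TT$.

\begin{lemma}\label{QUOT}
Suppose $\TT$ acts on $W$ with finite stabilizers and has a quotient $\overline W$.
\begin{itemize}
\item[$(i)$] $[W/\TT]$ has finite inertia, and its coarse space is $\overline W$.
\item[$(ii)$] If $\cI$ is a $\TT$-stable filtration, then $\TT\times\Gm$ acts on $B(W,\cI)$ with finite stabilizers, and it has the quotient $\Proj_{\overline W}\bigoplus_{n\ge0}(\varpi_*\cI_n)^\TT$, which is projective over $\overline W$.
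\end{itemize}
\end{lemma}

\begin{proof}
We may assume $W$ is affine. All orbits have the same dimension, so they are closed. Let $w\in W$ and let $\chi$ be a character. Some positive multiple $m\chi$ is trivial on the stabilizer scheme of $w$, so it is the weight of an eigenfunction on $\TT w$. This lifts to an eigenfunction on $W$ which is nonzero at $w$.

Apply this to a basis of the character group. Invariant functions separate disjoint closed $\TT$-stable sets, so after shrinking $\overline W$ around $\varpi(w)$, the resulting eigenfunctions are units. They define an equivariant morphism $W\to\TT/\Gamma$, where $\Gamma$ is a finite subgroup scheme. If $F$ is the fibre over the identity, then $[W/\TT]=[F/\Gamma]$ and $k[W]^\TT=k[F]^\Gamma$. This gives $(i)$.

For $(ii)$, let $b\in B(W,\cI)$ lie over $w$. There is an eigenfunction $f\in\cI_n(W)$, with $n>0$, such that $fs^{-n}$ is nonzero at $b$. Let $\chi$ be its weight, and choose $g$ of weight $-m\chi$ with $g(w)\ne0$. Replacing $f$ by $f^mg$ and $n$ by $mn$, we may suppose $f$ is invariant. It follows that the stabilizer of $b$ is finite, and that $B(W,\cI)$ is covered by the affine sets $\{fs^{-n}\ne0\}$ with $f$ invariant. The rings of $\TT\times\Gm$-invariants of these sets are the coordinate rings of the standard charts of the indicated $\Proj$.
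\end{proof}

We will use two results from the literature. The first is the destackification theorem \cite[Theorem 1.2]{be}; see also \cite[Theorem B]{br}.

\begin{theorem}[Bergh]\label{DESTACK}
Let $\cW$ be a smooth algebraic stack of finite type over $k$ with finite inertia and diagonalizable stabilizers, and let $\cE$ be an ordered simple normal crossing divisor on $\cW$. There is a sequence
$$(\cW^{(n)},\cE^{(n)})\to\cdots\to(\cW^{(0)},\cE^{(0)})=(\cW,\cE)$$
of blow-ups with smooth nowhere dense centers and of root stacks along components of the divisor, each exceptional divisor being added to the divisor, such that the coarse space of $\cW^{(n)}$ is smooth and the image of $\cE^{(n)}$ in it has simple normal crossings. Up to steps with empty center, the sequence commutes with pullback by smooth stabilizer preserving morphisms.
\end{theorem}

The second is Luna's fundamental lemma, which holds for tori in all characteristics \cite{at}. Suppose an equivariant morphism of affine $\TT$-varieties is \'etale along a closed orbit and maps it isomorphically onto a closed orbit. Then, over a neighborhood of the corresponding point of the quotient of the source, it is the pullback of an \'etale morphism of quotients.

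\section{General Properties of Conical Orbits}\label{SLICES}

Throughout this section, $x$ is a conical point of an $H$-variety $X$, $\lambda$ is as in Definition \ref{CON}, and $O=Hx$. We let $\Gm$ act on $X$ by
$$s\cdot y=\lambda(s)^{-1}y,$$
and we call the weight of an eigenfunction for this action its {\em degree}. By condition $(ii)$, the linear functions on $N_x$ have positive degrees.

\begin{lemma}\label{SLICE}
There is a locally closed affine $\Gm$-stable subvariety $S\subset X$ containing $x$ such that
\begin{itemize}
\item[$(1)$] $k[S]=\bigoplus_{d\ge0}k[S]_d$ and $k[S]_0=k$,
\item[$(2)$] the action map $a:H\times S\to X$ is smooth, and
\item[$(3)$] $S\cap O=\{x\}$ as schemes.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a homogeneous $\lambda$-eigenform of positive degree on the ambient projective space which vanishes on $\overline X\setminus X$ but not at $x$. Its nonvanishing locus in $X$ is an affine $\Gm$-stable neighborhood $\Omega$ of $x$. Let $g_1,\dots,g_m\in k[\Omega]$ be eigenfunctions vanishing at $x$ whose differentials restrict to a basis of $T_x(O)^*$, and let $S'\subset\Omega$ be their zero scheme. Then $T_x(S')\cong N_x$.

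Let $\fm\subset k[S']$ be the ideal of $x$. Each $\fm/\fm^j$ has only positive degrees. So a homogeneous element of $\fm$ of degree $\le0$ lies in every $\fm^j$, and it vanishes near $x$ by Krull's theorem. Let $S\subset S'$ be the subscheme defined by all such elements. Then $(1)$ holds, so $\lim_{s\to0}s\cdot y=x$ for all $y\in S$. The open set on which the ideal of $S$ vanishes is $\Gm$-stable and contains $x$, hence it contains $S$. Thus $S$ is an open subscheme of $S'$.

The map $(h,y)\mapsto(h,hy)$ now identifies $H\times S$ with an open subscheme of
$$\{(h,z)\in H\times X\mid h^{-1}z\in\Omega,\ g_1(h^{-1}z)=\dots=g_m(h^{-1}z)=0\}.$$
As $H_x$ is smooth, $\Lie H\to T_x(O)$ is onto, so the functions $h\mapsto g_i(h^{-1}x)$ have independent differentials at $h=1$. By the Jacobian criterion over $X$, the map $a$ is smooth of relative dimension $\dim H-m$ at $(1,x)$. The set of points where this is true is open. It is stable under left translation by $H$ and under $(h,y)\mapsto(h\lambda(s),s\cdot y)$, so it is all of $H\times S$. This proves $(2)$, and it also shows that $S$ is reduced.

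Finally, $a^{-1}(O)=H\times(S\cap O)$ has dimension $\dim H$. Thus $S\cap O$ is finite and $\Gm$-stable, so $x$ is its only point. It is reduced because $T_x(S)\cap T_x(O)=0$.
\end{proof}

\begin{corollary}\label{FINITE}
An orbit $O'$ meets $S\setminus\{x\}$ if and only if $O<O'$. Moreover, a closed $H$-stable set of conical points consists of finitely many orbits.
\end{corollary}

\begin{proof}
The first claim holds since $HS$ is an open neighborhood of $O$ and $S$ contracts to $x$. In particular, every other orbit in $HS$ has larger dimension than $O$. Hence each conical orbit is open in the union of all orbits of the same dimension. This union is a Noetherian space, and the second claim follows.
\end{proof}

So far we have not used condition $(i)$. Its role is to make the degree filtration independent of the slice. Put $J_n=k[S]_{\ge n}$.

\begin{proposition}\label{FILT}
Suppose $O$ is closed in $X$. Then there is an $H$-stable filtration $\cI$ on $X$ such that $V(\cI_1)=O$ and $a^*\cI_n=\cO_H\otimes J_n$ for all $n$.
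\end{proposition}

\begin{proof}
Consider the scheme $R=a^{-1}(S)\subset H\times S$ and the morphisms $\sigma,\tau:R\to S$ given by $\sigma(h,y)=y$ and $\tau(h,y)=hy$. We claim that
\begin{equation}\label{DESCENT}
\tau^*J_n=\sigma^*J_n .
\end{equation}
The involution $(h,y)\mapsto(h^{-1},hy)$ of $R$ exchanges $\sigma$ and $\tau$, so it is enough to prove that $\tau^*J_n\subset\sigma^*J_n$. Both morphisms are equivariant if $\Gm$ acts on $R$ by
$$s\cdot(h,y)=(\lambda(s)^{-1}h\lambda(s),\,s\cdot y).$$
By Lemma \ref{SLICE}$(3)$, the fibre $\sigma^{-1}(x)$ is the scheme $H_x\times\{x\}$. By condition $(i)$, each of its points has a limit as $s\to\infty$. An eigenfunction of positive degree on $H_x$ therefore vanishes at every point. Since $H_x$ is reduced, all degrees in $k[H_x]$ are $\le0$.

Let $\Sigma$ be the support of $(\tau^*J_n+\sigma^*J_n)/\sigma^*J_n$. It is closed and $\Gm$-stable, and it lies in $\sigma^{-1}(x)$, because $\sigma^*J_n$ is the unit ideal elsewhere. Suppose $\Sigma$ is not empty. Taking a limit, we find a $\Gm$-fixed point $z\in\Sigma$. Let $\fn$ be the maximal ideal of $\cO_{R,z}$. For each $j$, the graded algebra $\cO_{R,z}/\fn^j$ is generated by the image of $k[S]$ under $\sigma^*$ and by homogeneous lifts of functions on the fibre $\sigma^{-1}(x)$. It is therefore spanned by products $\sigma^*(g)u$, where $g$ and $u$ are homogeneous and $\deg u\le0$.

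Now let $f\in k[S]_d$ with $d\ge n$. Then $\tau^*f$ has degree $d$, so modulo $\fn^j$ it is a sum of such products with $\deg g=d-\deg u\ge n$. Hence $\tau^*f\in\sigma^*J_n+\fn^j$ for every $j$. By Krull's theorem, $\tau^*f\in\sigma^*J_n$ at $z$. This contradicts $z\in\Sigma$ and proves (\ref{DESCENT}).

The morphism $(g,(h,y))\mapsto((gh,y),(g,hy))$ identifies $H\times R$ with $(H\times S)\times_X(H\times S)$. So (\ref{DESCENT}) says that the two pullbacks of $\cO_H\otimes J_n$ to this fibre product agree. By faithfully flat descent, $\cO_H\otimes J_n=a^*\cI_n$ for a unique ideal $\cI_n$ on the open set $HS$. The filtration axioms and the $H$-stability also descend. Finally, $\cI_n$ is the unit ideal outside the closed set $O$, so it extends to $X$.
\end{proof}

We can now compare the weighted blow-up with the complement of the orbit. Let $O$ be closed, put $X^\circ=X\setminus O$ and $B=B(X,\cI)$, and let $\beta:B\to X$ be the projection. By Proposition \ref{FILT} and Example \ref{CONE},
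$$(H\times S)\times_XB=H\times\A^1\times(S\setminus\{x\}).$$
Define
$$C=(X^\circ\times\Gm)\ \sqcup\ \big(H\times\A^1\times(S\setminus\{x\})\big).$$
Let $\varphi_C:C\to B$ be the open inclusion on the first piece and the base change of $a$ on the second. Let $\psi_C:C\to X^\circ$ be the projection on the first piece and $(h,s,y)\mapsto hy$ on the second. Thus, on the second piece,
\begin{equation}\label{TWOMAPS}
\beta\varphi_C(h,s,y)=h(s\cdot y)\qquad\text{and}\qquad\psi_C(h,s,y)=hy .
\end{equation}

\begin{lemma}\label{CHART}
The morphism $\varphi_C$ is smooth and surjective, and $(\psi_C,s):C\to X^\circ\times\A^1$ is smooth. On the open set $\{s\ne0\}$ of $C$, there is a morphism $\gamma_C$ to $H$ such that $\beta\varphi_C(c)=\gamma_C(c)\psi_C(c)$.
\end{lemma}

\begin{proof}
The first two claims hold because $a$ is smooth and its image contains $O$. For the last, take $\gamma_C=1$ on the first piece and $\gamma_C(h,s,y)=h\lambda(s)^{-1}h^{-1}$ on the second.
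\end{proof}

\section{The Orbifold Model}\label{MODEL}

In this section we prove Theorem \ref{ORB}. We will deduce it from a more precise statement which describes every stage of the construction. By Corollary \ref{FINITE}, $Z$ consists of finitely many orbits. Number them $O_1,\dots,O_r$ so that their dimensions do not decrease, and put
$$U_i=X\setminus(O_1\cup\dots\cup O_i).$$
Then $U_i$ is open, $O_{i+1}$ is closed in $U_i$, and $U_r=U$.

\begin{proposition}\label{TOWER}
There are varieties $W_0=X,W_1,\dots,W_r$, where $H\times\Gm^i$ acts on $W_i$ and $W_{i+1}=B(W_i,\cI^{(i)})$ for an $H\times\Gm^i$-stable filtration $\cI^{(i)}$, with the following properties. Let $\omega:W_i\to X$ be the projection, and let $\bs=(s_1,\dots,s_i):W_i\to\A^i$ consist of the functions $s$ of the successive steps.
\begin{itemize}
\item[(a)] The open set $W_i^\circ=\{s_1\cdots s_i\ne0\}$ is dense, and $(\omega,\bs)$ identifies it with $U_i\times\Gm^i$.
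\item[(b)] There are a variety $V_i$, a smooth surjection $\varphi:V_i\to W_i$ and a morphism $\psi:V_i\to U_i$ such that $(\psi,\bs\varphi):V_i\to U_i\times\A^i$ is smooth.
\item[(c)] There is a morphism $\gamma:\varphi^{-1}(W_i^\circ)\to H$ such that $\omega\varphi(v)=\gamma(v)\psi(v)$.
\item[(d)] Let $J=\{j_1<\dots<j_m\}\subset\{1,\dots,i\}$ and $u\in U_i$. There exists $v\in V_i$ with $\psi(v)=u$ and $\{j\mid s_j\varphi(v)=0\}=J$ if and only if
$$O_{j_1}<\dots<O_{j_m}<Hu .$$
If $J$ is not empty, then $\omega\varphi(v)\in O_{j_1}$ for every such $v$.
\end{itemize}
\end{proposition}

Property (c) enters through the next lemma. For an ideal sheaf $\fa$ on $U_i$, let $\fa^\sharp$ be the ideal of the scheme theoretic closure of $V(\fa)\times\Gm^i$ in $W_i$.

\begin{lemma}\label{SHARP}
Assume {\rm (a)}, {\rm (b)} and {\rm (c)} hold for $W_i$. Then $\varphi^*\fa^\sharp=\psi^*\fa$ for every $H$-stable ideal sheaf $\fa$ on $U_i$.
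\end{lemma}

\begin{proof}
The pullbacks of $\fa$ to $H\times U_i$ by the action and by the projection are equal. Pulling back further by $(\gamma,\psi)$, we see that $\varphi^*\fa^\sharp$ and $\psi^*\fa$ agree where $f=s_1\cdots s_i$ is invertible. Now $f$ is not a zero divisor modulo $\fa^\sharp$, and as $\varphi$ is flat, it is not one modulo $\varphi^*\fa^\sharp$. Neither is it a zero divisor modulo $\psi^*\fa$, since $V(\psi^*\fa)$ is flat over $V(\fa)\times\A^i$. So each of the two ideals is determined by its restriction to $\{f\ne0\}$.
\end{proof}

We first show how Theorem \ref{ORB} follows.

\begin{proof}[Proof of Theorem \ref{ORB}]
Put $W=W_r$, $\cW=[W/\Gm^r]$ and $\cE_j=[\{s_j=0\}/\Gm^r]$. By Lemma \ref{QUOT} and induction, $\cW$ has finite inertia and its coarse space is projective over $X$. Since $U$ is smooth, (b) shows that $V_r$ is smooth over $\A^r$. As $\varphi$ is a smooth surjection, $\bs:W\to\A^r$ is smooth. Hence $\cW$ is smooth, and the $\cE_j$ are smooth divisors with normal crossings.

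Since $U$ is dense, it meets the open set $HS$ attached to any $O_j$. So $O_j<Hu$ for some $u\in U$, by Corollary \ref{FINITE}. Now (d) gives $(2)$, and it shows that the image of $\cE_j$ is the union of the orbits in $\overline{O_j}$. Together with (a), this proves $(1)$.

Finally, let $W'\subset W$ be the closure of $(X'\cap U)\times\Gm^r$. By Lemma \ref{SHARP}, $\varphi^{-1}(W')=\psi^{-1}(X'\cap U)$ as schemes, and the latter is smooth over $(X'\cap U)\times\A^r$. Thus $\bs:W'\to\A^r$ is smooth, which is $(3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TOWER}]
For $i=0$, take $V_0=X$, $\varphi=\psi=\mathrm{id}$ and $\gamma=1$. Suppose $W_i$, $V_i$, $\varphi$, $\psi$ and $\gamma$ have been constructed and $i<r$. Apply \S\ref{SLICES} to the closed orbit $O_{i+1}=Hx$ of the $H$-variety $U_i$. We obtain a slice $S$, a filtration $\cI$ on $U_i$, the variety $B=B(U_i,\cI)$, and $C$, $\varphi_C$, $\psi_C$, $\gamma_C$ as in Lemma \ref{CHART}.

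Put $\cI^{(i)}_n=\cI_n^\sharp$. These ideals are $H\times\Gm^i$-stable, and Lemma \ref{SHARP} gives
\begin{equation}\label{SAME}
\varphi^*\cI^{(i)}=\psi^*\cI .
\end{equation}
Since $\varphi$ is faithfully flat, $\cI^{(i)}$ is a filtration. Let $W_{i+1}=B(W_i,\cI^{(i)})$. Over $W_i^\circ$ it is $B\times\Gm^i$, so $W_{i+1}^\circ=U_{i+1}\times\Gm^{i+1}$. This set is dense because $s_1\cdots s_{i+1}$ is not a zero divisor in $\cO_{W_i}[s_{i+1}^{\pm1}]$. Hence (a) holds.

Both $\varphi$ and $\psi$ are flat, so (\ref{SAME}) yields
$$V_i\times_{W_i}W_{i+1}=B(V_i,\psi^*\cI)=V_i\times_{U_i}B .$$
Define
$$V_{i+1}=V_i\times_{U_i}C=\{(v,c)\mid\psi(v)=\beta\varphi_C(c)\}.$$
Let $\varphi'$ be the composition $V_{i+1}\to V_i\times_{U_i}B\to W_{i+1}$ of two smooth surjections, and put $\psi'(v,c)=\psi_C(c)$. The morphism $V_{i+1}\to C\times\A^i$ is a base change of $V_i\to U_i\times\A^i$, so it is smooth. Composing it with the smooth morphism $(\psi_C,s)\times\mathrm{id}$ gives (b) for $\varphi'$ and $\psi'$. Where all the $s_j$ are nonzero, we have
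$$\omega\varphi'(v,c)=\omega\varphi(v)=\gamma(v)\psi(v)=\gamma(v)\gamma_C(c)\psi'(v,c),$$
which gives (c).

It remains to prove (d). Let $u\in U_{i+1}$. Suppose first that $i+1\notin J$. If $s(c)\ne0$ and $\psi_C(c)=u$, then $\beta\varphi_C(c)\in Hu$, and one such point is $c=(u,1)$. So the assertion for $J$ and $u$ follows from the one for $V_i$. Suppose next that $i+1\in J$. The points of $C$ with $s=0$ are the $c=(h,0,y)$, and (\ref{TWOMAPS}) gives $\beta\varphi_C(c)=hx$ and $\psi_C(c)=hy$. By Corollary \ref{FINITE}, we can solve $hy=u$ exactly when $O_{i+1}<Hu$. By induction, there is a $v$ with $\psi(v)=hx$ and vanishing set $J\setminus\{i+1\}$ exactly when the orbits indexed by $J$ form a chain. This proves the first part of (d). The second follows by induction unless $J=\{i+1\}$. In that case, (c) for $V_i$ gives $\omega\varphi(v)=\gamma(v)hx\in O_{i+1}$.
\end{proof}

The following example shows why Definition \ref{CON} requires a smooth stabilizer.

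\begin{example}\label{INSEP}
Let $p>0$, and let $H=\mathbb G_a\rtimes\Gm$ act on the surface $X=\{v^p=uw^p\}\subset\A^3$ by
$$b(u,v,w)=(u+b^p,\,v+bw,\,w),\qquad t(u,v,w)=(t^pu,\,t^{-1}v,\,t^{-2}w).$$
The singular locus is the $u$-axis, which is the orbit of the origin. Conditions $(i)$ and $(ii)$ hold there, with normal weights $-1$ and $-2$, but the stabilizer is $\alpha_p\rtimes\Gm$. Giving $u,v,w$ the degrees $0,1,2$ still defines an $H$-stable filtration $\cI$. In the coordinates $v=sv'$, $w=s^2w'$, however, $B(X,\cI)$ has the equation $v'^p=us^pw'^p$. So it is singular along $v'=s=0$.
\end{example}

\section{Proof of Theorems \ref{MAIN} and \ref{FAM}}\label{PROOFS}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Put $\TT=\Gm^r$, and apply Theorem \ref{DESTACK} to $\cW=[W/\TT]$ and $\cE=(\cE_1,\dots,\cE_r)$. Let $Y$ be the coarse space of $\cW^{(n)}$, and let $D$ be the image of $\cE^{(n)}$. Blow-ups and root stacks are weighted blow-ups of filtrations. So by Lemma \ref{QUOT}, $Y$ is a variety, projective over the quotient $\overline W$, hence over $X$.

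The action and the projection $H\times\cW\to\cW$ are smooth, surjective and stabilizer preserving, and they pull $\cE$ back to the same divisor. By functoriality, the successive centers are $H$-stable. Thus $H$ acts on $Y$, and $\pi:Y\to X$ is equivariant.

The open substack $U\subset\cW$ is a smooth scheme disjoint from $\cE$. Both $U\to\cW$ and $U\to\Spec k$ are smooth and stabilizer preserving, and the only nowhere dense center in $\Spec k$ is empty. Hence all centers lie over $Z$. With Theorem \ref{ORB}$(1)$, this proves $(1)$ and $(2)$.

For $(3)$, we reduce to the toric case. Let $Y'$ be the closure of $\pi^{-1}(X'\cap U)$, and let $W'$ be as in the proof of Theorem \ref{ORB}. Then $Y'$ lies over $\varpi(W')$, so it suffices to work over an affine neighborhood of $\varpi(w)$, where $w\in W'$. Let $\Gamma\subset\TT$ be the stabilizer scheme of $w$. The orbit $\TT w\cong\TT/\Gamma$ is closed and smooth. Choose eigenfunctions $z_1,\dots,z_l$ vanishing on it whose differentials form a basis of its conormal space at $w$. Since $W'$ is smooth over $\A^r$, we can include among them local equations of $W'$ together with those $s_j$ which vanish at $w$. Choose also eigenfunctions, equal to $1$ at $w$, whose weights form a basis of the character group of $\TT/\Gamma$. After shrinking $\overline W$, these functions define an equivariant \'etale morphism
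$$\eta:W\to\A^l\times\TT/\Gamma$$
which maps $\TT w$ isomorphically onto $\{0\}\times\TT/\Gamma$. We may assume that $W'$ is the preimage of a coordinate subspace $L\subset\A^l$, and that each $\{s_j=0\}$ is empty or is the preimage of a coordinate hyperplane. Let $\Delta\subset\A^l$ be the union of these hyperplanes. The $j$-th coordinate of $\TT$ is trivial on $\Gamma$ whenever $s_j(w)\ne0$, so $\Gamma$ acts freely on $\A^l\setminus\Delta$.

By Luna's lemma, after shrinking again, $\cW\to[\A^l/\Gamma]$ is the pullback of an \'etale morphism $\overline W\to\A^l/\Gamma$. In particular, it is stabilizer preserving. By functoriality, $(Y,D)$ is then the pullback of the pair $(Y_0,D_0)$ obtained by applying Theorem \ref{DESTACK} to $[\A^l/\Gamma]$ and $\Delta$. Arguing as for $H$ and $U$ above, we see that the diagonal torus $\Gm^l$ acts on $(Y_0,D_0)$ and that $Y_0\setminus D_0=(\A^l\setminus\Delta)/\Gamma$. So $Y_0$ is a smooth toric variety, and $D_0$ is a toric divisor. The closure of $(L\setminus\Delta)/\Gamma$ in $Y_0$ is irreducible and torus stable. It is therefore an orbit closure, which is smooth and has normal crossings with $D_0$. Its pullback is $Y'$, and $(3)$ follows.
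\end{proof}

\begin{remark}
Each step from $X$ to $Y$ is the $\Proj$ of an $H$-equivariant graded algebra. Hence, taking $Z=\Sing X$, any variety with a smooth morphism to $[X/H]$ acquires a strong resolution by base change. This applies to transversal slices in the orbit closures of Corollary \ref{COR}, and to closed splitting loci in any versal family of vector bundles on $\PP^1$.
\end{remark}

Case (a) of Theorem \ref{FAM} needs a lemma. Let $A$ be a standard representation-finite algebra with indecomposable modules $L_1,\dots,L_n$. The mesh relations are homogeneous, so path length grades the spaces $\Hom_A(L_i,L_j)$, compatibly with composition. All degrees are $\ge0$, and the identity maps span the part of degree zero. Fix a decomposition of the left module $A$ into copies of the $L_i$. Then $A=\End_A(A)^{\mathrm{op}}$ becomes a graded algebra and $L_i=\Hom_A(A,L_i)$ becomes a graded module. A morphism of path length $e$ raises degrees by $e$. Define shifts by $L(e)_j=L_{j+e}$. The part of degree $e$ of $\Ext^1_A(L_i,L_j)$ then classifies the graded extensions of $L_i$ by $L_j(e)$.

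\begin{lemma}\label{EXT}
The spaces $\Ext^1_A(L_i,L_j)$ are concentrated in negative degrees.
\end{lemma}

\begin{proof}
Let $0\to L_j(e)\to F\to L_i\to0$ be a nonsplit sequence of graded modules. Choose an indecomposable summand $L_l$ of the ungraded module $F$, with maps $f:L_l\to F$ and $g:F\to L_l$ such that $gf=1$. Taking homogeneous components gives $\sum_cg_{-c}f_c=1$. Since $\End_A(L_l)_0=k$, some $g_{-c}f_c$ is a nonzero scalar. So some shift $L_l(b)$ is a graded summand of $F$.

If the induced map $L_l(b)\to L_i$ were invertible, the sequence would split. If it were zero, $L_l(b)$ would be a summand of the indecomposable module $L_j(e)$, hence equal to it, and the sequence would again split. Dually, the map $L_j(e)\to L_l(b)$ is neither invertible nor zero. Both maps therefore have positive path length, which says that $e<b<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FAM}]
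(a) The points of $M$ are the algebra homomorphisms $\rho:A\to\End(k^d)$. Let $(g,c)\in H=GL_d\times\Gm$ act by
$$((g,c)\rho)(f)=c^{-i}g\rho(f)g^{-1}\qquad(f\in A_i).$$
Let $L$ be the module defined by $\rho$, graded by writing it as a sum of the $L_i$. Let $\kappa(t)\in GL_d$ act by $t^j$ in degree $j$. Then $\lambda(t)=(\kappa(t),t)$ fixes $\rho$. Hence $H\rho=GL_d\,\rho$, and $H_\rho=\Aut_A(L)\rtimes\lambda(\Gm)$. This group is smooth, as $\Aut_A(L)$ is open in $\End_A(L)$. Since $\End_A(L)$ has only degrees $\ge0$, the conjugates by $\lambda(t)$ of an automorphism and of its inverse both converge as $t\to0$. This gives $(i)$. The space $T_\rho(M)$ consists of derivations $A\to\End(k^d)$, and $T_\rho(H\rho)$ is the space of inner derivations. Thus $N_\rho$ embeds in $\Ext^1_A(L,L)$ (cf.\ \cite{ga}). On a derivation of degree $e$, $\lambda(t)$ acts by $t^e$. So $(ii)$ follows from Lemma \ref{EXT}.

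\medskip
(b) Here $\Gm$ acts by scalars, and $\theta$ acts on $\fg_1$ by a primitive $m$-th root of unity $\zeta$. Let $e\in\fg_1$ be nilpotent. We use the following facts from \cite[\S\S 2.9 and 5.3--5.11]{ja}. The centralizer $G_e$ is smooth. The set of cocharacters associated to $e$ is nonempty and is unchanged when $e$ is rescaled, and the unipotent radical $R$ of $G_e^\circ$ acts simply transitively on it. If $\nu$ is such a cocharacter, then $\mathrm{Ad}\,\nu(t)e=t^2e$, the limit $\lim_{t\to0}\nu(t)g\nu(t)^{-1}$ exists for all $g\in G_e$, and $[\fg,e]$ contains all weight spaces of $\nu$ of weight $\ge2$.

Since $\theta e=\zeta e$, the automorphism $\theta$ acts on $G_e$, on $R$ and on the set of associated cocharacters. The successive quotients of the derived series of $R$ are uniquely $m$-divisible, so $H^1(\mathbb Z/m,R(k))$ is trivial. Hence we may choose $\nu$ fixed by $\theta$, that is, with values in $G_0$ (cf.\ \cite{le}). Then $\lambda(t)=(\nu(t),t^{-2})$ fixes $e$. It follows that $He=G_0e$ and that $H_e(k)$ is generated by $(G_0)_e(k)$ and the image of $\lambda$. This gives $(i)$. The group $(G_0)_e$ is open in $(G_e)^\theta$, which is smooth since $m$ is invertible. So the orbit map of $G_0$ is separable, hence so is that of $H$, and $H_e$ is smooth. Finally, $N_e=\fg_1/[\fg_0,e]$ is a direct summand of $\fg/[\fg,e]$. The weights of $\nu$ on it are at most $1$, so those of $\lambda$ are at most $-1$.

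\medskip
(c) Let $Q$ be the stabilizer of $x\in G/P$ in $G$. The intersection $Q\cap\theta Q$ of two parabolic subgroups is smooth and connected, and it contains a maximal torus of $G$. Being $\theta$-stable, it contains a $\theta$-stable maximal torus $T_0$ \cite[Theorem 7.5]{st}. Choose a cocharacter $\mu$ of $T_0$ such that the roots of $Q$ are the $\alpha$ with $\langle\alpha,\mu\rangle\ge0$, and put $\lambda=\mu+\theta\mu$. The group $H_x$ is open in $(Q\cap\theta Q)^\theta$, so it is smooth and contains the image of $\lambda$. The roots of $Q\cap\theta Q$ are nonnegative on both $\mu$ and $\theta\mu$, which gives $(i)$. For $\xi\in\fq=\Lie Q$, we have $\xi+\theta\xi\in\Lie H$. Hence $N_x=\fg/(\fq+\Lie H)$ is a quotient of $\fg/(\fq+\theta\fq)$. The roots occurring there are negative on both $\mu$ and $\theta\mu$, which gives $(ii)$.

\medskip
(d) The variety $M$ is open in a Quot scheme. Let $x\in M$ be the quotient $\cO^N\to\cF$, with kernel $\mathcal K$. Since $\cF$ is globally generated, $H^1(\cF)=0$. Hence $\Ext^1(\mathcal K,\cF)=0$, so the Quot scheme is smooth at $x$, and we have an exact sequence
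$$0\to\End(\cF)\to\mathfrak{gl}_N\to\Hom(\mathcal K,\cF)\to\Ext^1(\cF,\cF)\to0 .$$
The stabilizer $H_x=\Aut(\cF)$ is smooth, and it acts on $N_x=\Ext^1(\cF,\cF)$ by conjugation. Write $\cF=\bigoplus\cO(a_i)$, and let $\lambda(t)$ act on $\cO(a_i)$ by $t^{a_i}$. Its weight on $\Ext^n(\cO(a_i),\cO(a_j))$ is $a_j-a_i$. If this space is nonzero, the weight is $\ge0$ for $n=0$ and $\le-2$ for $n=1$. Thus $(i)$ and $(ii)$ hold.
\end{proof}

\end{document}
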